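# Graphs with second largest eigenvalue at most 1: a characterization up to finitely many exceptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Cha, Shan and Liu characterized the graphs with $\lambda_2\le(\sqrt5-1)/2$. We raise the threshold to $1$, which is Hoffman's problem. Apart from finitely many graphs of explicitly bounded order, a connected graph has $\lambda_2\le1$ if and only if it comes from one of two lattice constructions. We also prove that, for every $\lambda\in(0,1]$, the property $\lambda_2\le\lambda$ has finitely many minimal forbidden induced subgraphs.

## 1. Introduction

Let $\lambda_2(G)$ be the second largest eigenvalue of the adjacency matrix $A$ of a finite simple graph $G$, with $\lambda_2(K_1)=-\infty$.

### Known results

The graphs with $\lambda_2\le1/3$ were determined by Cao and Hong [2], and those with $\lambda_2<1/2$ by Wu, Qian and Peng [17]. The largest threshold for which a characterization is known is $(\sqrt5-1)/2$, due to Chen, Cha, Shan and Liu [4]. For that threshold, Cvetković and Simić had shown that there are finitely many minimal forbidden induced subgraphs (see [8, 4]).

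Hoffman asked for the graphs with $\lambda_2\le1$ (see [7]). The answer is known in special classes, such as bipartite graphs [15] and planar graphs [10]. The strongest general result is that of Chen, Cha and Shan [3]: if the clique number is at least $90$, then $\lambda_2\le1$ if and only if $I-A+\mathbf b\mathbf b^{\mathsf T}\succeq0$ for a $0/1$ vector $\mathbf b$. Such graphs are classified in [5]. This leaves open the infinitely many graphs of smaller clique number.

### The two constructions

A *standard lattice* is an orthogonal sum $\mathbb Z^a\oplus E_8^{\,b}$. A *$\{2,4\}$-set* is a finite nonempty subset of a standard lattice in which distinct points have squared distance $2$ or $4$.

A *wall* for a set of points is a function
$$w=\pm(\text{a coordinate of }\mathbb Z^a)+\text{constant}$$
that takes only the values $0$ and $1$ on these points. A *wall system* is a possibly empty set of walls with distinct gradients $\nabla w$.

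**Type I.** Take a $\{2,4\}$-set $X$ and a wall system $W$ for it. The graph has vertex set $X\cup W$ and the following edges:

- two points are adjacent if their squared distance is $4$;
- a wall $w$ and a point $x$ are adjacent if $w(x)=1$;
- two walls are adjacent if their gradients are opposite.

For example, $X$ may be any intersecting family of triples, viewed as $0/1$ vectors, and $W$ any set of the functions $x_j$ and $1-x_j$.

**Type II.** Take $m\ge0$, standard lattices $\Lambda_1,\dots,\Lambda_r$, and $\{2,4\}$-sets $X_i\subset\mathbb Z^m\oplus\Lambda_i$. The $X_i$ are called *cells* and are regarded as disjoint. Write their points as $x=(h(x),y(x))$. Take a wall system $W$, common to all cells, consisting of functions of $h$.

On each $X_i\cup W$ use the edges of type I, and add all edges between different cells. We require *levels* $\ell_i\in\{0,1,2\}$ and a parameter $\kappa\in\{1,2,\dots\}\cup\{\infty\}$ such that the following hold.

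**(a)** Each $y(X_i)$ lies on a sphere. Let $\rho_i\ge0$ be the squared radius of the smallest such sphere.

**(b)** $|h(x)-h(z)|^2=|\ell_i-\ell_j|$ for $x\in X_i$, $z\in X_j$, $i\ne j$.

**(c)** If $\kappa<\infty$, every wall equals a coordinate of $h$, and $|h(x)|^2=\kappa-1+\ell_i$ on $X_i$.

**(d)** With $\nu=\#\{i:\rho_i>2\}$ and $\eta_l=\sum_{i:\ell_i=l}1/(2-\rho_i)$,
$$
\nu+n_-\begin{pmatrix}1+\kappa^{-1}-\eta_0&-1&0\\-1&2-\eta_1&-1\\0&-1&1-\eta_2\end{pmatrix}\le1 .
$$
Here $n_-$ counts negative eigenvalues and $\infty^{-1}=0$. Any $\rho_i$ equal to $2$ is replaced by $2-\varepsilon$, and (d) is then required for all small $\varepsilon>0$.

Condition (d) plays the role of the coronal inequality in [4]. If all levels are $0$, it says that either $\nu=0$, or $\nu=1$ and $\eta_0\le1/\kappa$.

For example, let $m=0$ and $\kappa=1$. A simplex with $n$ points at mutual squared distance $2$ contributes $n/(n+1)$ to $\eta_0$. A cell made of three orthogonal such simplices, with $7,3,2$ points and one common vertex, has $\rho=85/42$ and contributes $-42$. So the join $(K_1\cup K_{6,2,1})\vee K_{n_1,\dots,n_p}$ is of type II whenever $\sum n_i/(n_i+1)\le43$. The case $p=86$, $n_i=1$ is the sharpness example of [3].

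### New results

Put $\omega_0=3\cdot10^4$ and $k_0=3\cdot10^6$.

**Theorem 1.** *A connected graph with at least $10^{17}$ vertices has $\lambda_2\le1$ if and only if it is of type I or type II.*

*More precisely, all graphs of these types have $\lambda_2\le1$. The converse holds for every connected graph containing $K_{\omega_0}$ or an induced $K_{1,k_0}$.*

A disconnected graph has $\lambda_2\le1$ exactly when every component does and at most one component has more than two vertices.

**Theorem 2.** *For every $\lambda\in(0,1]$, the property $\lambda_2\le\lambda$ has finitely many minimal forbidden induced subgraphs. In particular, for some $\varepsilon>0$ no graph has $\lambda<\lambda_2<\lambda+\varepsilon$.*

**Theorem 3.** *Fix $\lambda\in(0,1]$. For all but finitely many connected graphs $G$, we have $\lambda_2(G)\le\lambda$ if and only if $\lambda I-A$ is positive semidefinite on $\mathbf b^\perp$ for some $0/1$ vector $\mathbf b$.*

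We do not list the finitely many graphs left out by Theorem 1, so at the threshold $(\sqrt5-1)/2$ itself the description in [4] remains the more detailed one. Our constants are not optimized, and our arguments use no computer. Using the computer-assisted theorem of [3] lowers $10^{17}$ to $10^{12}$.

The use of root lattices follows [1], and the hyperbolic viewpoint is that of [14]. The main new step is the analysis of large induced stars in Section 5.

## 2. Tools

Identify the vertex set $V$ with the standard basis of $\mathbb R^V$. Put $\langle a,b\rangle=a^{\mathsf T}(I-A)b$ and $q(a)=\langle a,a\rangle$. Then $\lambda_2(G)\le1$ if and only if $n_-(q)\le1$. Orthogonality in $\mathbb R^V$ refers to this form from now on.

For distinct vertices $x,z$, the value $q(x-z)$ is $4$ if they are adjacent and $2$ otherwise. For a path $u,v,u'$, induced or not,
$$q(u+2v+u')\le-2.\tag{1}$$

**Lemma 4.** *Suppose $n_-(q)\le1$.*

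1. *If $q(\tau)<0$, then $q(a)+\langle a,\tau\rangle^2/|q(\tau)|\ge0$ for all $a$.*
2. *If $q(f)=0$ and $\langle f,\cdot\rangle\not\equiv0$, then $q\ge0$ on $f^\perp$.*

*Proof.* If $q(\tau)<0$, then $q\ge0$ on $\tau^\perp$. Projecting $a$ onto $\tau^\perp$ gives part 1. If such a $\tau$ were orthogonal to $f$, then $f$ would be a null vector of the semidefinite form on $\tau^\perp$. It would be orthogonal to $\tau^\perp$ and to $\tau$, hence to everything. ∎

**Lemma 5.** *Let $b$ be a symmetric bilinear form. Let $\Gamma$ be a finite set of vectors whose Gram matrix $Q$ is integral with diagonal entries at most $2$.*

1. *If $Q\succeq0$, there is a form-preserving homomorphism from $\mathbb Z\Gamma$ to a standard lattice.*
2. *If all principal submatrices of order at most $10$ are positive semidefinite, then $Q\succeq0$.*
3. *Let $\varphi$ be linear with $|\varphi|\le B$ on $\Gamma$, where $B>0$, and let $M\ge14000B^2$. If $b(a,a)+\varphi(a)^2/M\ge0$ on the span of $\Gamma$, then $Q\succeq0$.*

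*Proof.* 1. Modulo its radical, $\mathbb Z\Gamma$ is a positive definite integral lattice generated by vectors of norm $1$ or $2$. By Witt's theorem it is an orthogonal sum of lattices $\mathbb Z,A_n,D_n,E_6,E_7,E_8$ [6, Ch. 4]. Each embeds in some $\mathbb Z^a$ or in $E_8$.

2. The diagonal is nonnegative, and a zero diagonal entry has a zero row, which we discard. For integral symmetric matrices with diagonal entries in $\{1,2\}$, the statement is a result in Koolen, Yang and Yang [12], quoted as Lemma 2.5 of [3].

3. Otherwise take a minimal principal submatrix $Q'\not\succeq0$. Its order is $p\le10$, and by interlacing it has exactly one negative eigenvalue $-\delta$. It is nonsingular, since a kernel vector could be used to cancel a coordinate of a negative vector.

If $\delta\le1/1400$, then $p\ge2$, and the AM–GM inequality gives
$$1\le|\det Q'|\le\delta\Big(\frac{2p+\delta}{p-1}\Big)^{p-1}\le512\,e^{1+\delta/2}\,\delta<1.$$
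So $\delta>1/1400$. But the hypothesis, applied to a unit eigenvector for $-\delta$, gives $\delta\le10B^2/M\le1/1400$. ∎

Whenever a nonempty set $S\subseteq V$ has been chosen, we write
$$W=V\setminus S,\qquad \sigma(a)=\sum_{x\in S}a_x,\qquad Z=\mathbb Z^V\cap\ker\sigma .$$
The group $Z$ is generated by $W$ and the differences $x-z$ with $x,z\in S$.

**Lemma 6.** *If there is a form-preserving homomorphism $\psi$ from $Z$ to a standard lattice, then $G$ is of type I.*

*Proof.* Fix $c\in S$. Represent $x\in S$ by the point $\psi(x-c)$, and $w\in W$ by the function $p\mapsto-\psi(w)\cdot p-\langle w,c\rangle$. The unit vector $\psi(w)$ is a signed coordinate vector, and the value of this function at $\psi(x-c)$ is $A_{wx}$. The remaining conditions hold because $\psi$ preserves the form. ∎

**Lemma 7.** *Suppose $q(a)\ge0$ for all $a\in Z$ with $\|a\|_1\le20$. Then $G[W]$ has maximum degree at most $1$. Moreover, every $f\in Z$ with $q(f)=0$ and $\|f\|_1\le4$ is orthogonal to $Z$. This applies to $f=w+w'$ for each edge $ww'$ of $G[W]$.*

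*Proof.* The first claim follows from (1). For each of the above generators $g$ of $Z$, we have $0\le q(3f\pm g)\le4\pm6\langle f,g\rangle$. So the integer $\langle f,g\rangle$ is zero. ∎

## 3. Both constructions have $\lambda_2\le1$

Let $S$ be the set of points. In type I we have
$$\langle x,z\rangle=1-\tfrac12|x-z|^2,\qquad\langle w,x\rangle=-w(x),\qquad\langle w,w'\rangle=\nabla w\cdot\nabla w'.$$
Hence $q(a)=|\sum a_xx-\sum a_w\nabla w|^2\ge0$ whenever $\sigma(a)=0$. So $n_-(q)\le1$.

For type II, define on $\mathbb R^r$
$$s(t)=\sum_it_i,\qquad T(t)=\sum_i(2-\rho_i)t_i^2-\sum_{i,j}\min(\ell_i,\ell_j)t_it_j,\qquad T_\kappa=T-\kappa s^2 .$$

**Lemma 8.** *For $\kappa<\infty$, condition (d) is equivalent to $n_-(T_\kappa)\le1$. For $\kappa=\infty$, it is equivalent to $T\ge0$ on $\ker s$, and also to $n_-(T_{\kappa'})\le1$ for all finite $\kappa'$.*

*Proof.* These conditions on $T$ are closed and are preserved when the $\rho_i$ decrease. So we may assume that no $\rho_i$ equals $2$.

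For finite $\kappa$, the matrix of $T_\kappa$ is $D-P^{\mathsf T}CP$. Here $D=\operatorname{diag}(2-\rho_i)$, $P$ is the $3\times r$ incidence matrix of levels and cells, and $C=(\kappa+\min(l,l'))_{0\le l,l'\le2}\succ0$. Taking both Schur complements in $\begin{pmatrix}D&P^{\mathsf T}\\P&C^{-1}\end{pmatrix}$ gives
$$n_-(T_\kappa)=\nu+n_-(C^{-1}-PD^{-1}P^{\mathsf T}).$$
The last matrix is the one in (d).

That matrix decreases to its value at $\infty$ as $\kappa$ grows. So (d) holds for $\infty$ if and only if it holds for all finite $\kappa'$.

If $T\ge0$ on $\ker s$, then clearly $n_-(T_{\kappa'})\le1$. If $T(t)<0=s(t)$, choose $t'$ with $s(t')=1$. Then $T_{\kappa'}$ is negative definite on the span of $t,t'$ for large $\kappa'$. ∎

Let $o_i$ be the centre of the smallest sphere through $y(X_i)$. It lies in the affine hull of $y(X_i)$. Put $\mu(x)=1+|h(x)|^2-\ell_i$ for $x\in X_i$. Using only (a) and (b), expansion of the squared distances gives, for $x\in X_i$ and $z\in X_j$,
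$$\langle x,z\rangle=h(x)\cdot h(z)+\delta_{ij}\big[(y(x)-o_i)\cdot(y(z)-o_i)+2-\rho_i\big]-\min(\ell_i,\ell_j)-\frac{\mu(x)+\mu(z)}2.\tag{2}$$

For $a\in\mathbb R^V$ put $t_i=\sum_{x\in X_i}a_x$. If $\sigma(a)=0$, then (2) gives
$$q(a)=\Big|\sum_xa_xh(x)-\sum_wa_w\nabla w\Big|^2+\sum_i\Big|\sum_{x\in X_i}a_x(y(x)-o_i)\Big|^2+T(t).\tag{3}$$
If $\kappa<\infty$, then (c) gives $\mu\equiv\kappa$ and $w(x)=\nabla w\cdot h(x)$. In that case (3) holds for every $a$, with $T_\kappa$ in place of $T$. In both cases Lemma 8 yields $n_-(q)\le1$.

## 4. Large cliques and the order bound

Proposition 9 is known with a much better constant [3]. We include a short proof that needs no enumeration.

**Proposition 9.** *Let $\lambda_2(G)\le1$, and let $C$ be a clique of size $k\ge\omega_0$. Every vertex has at most $2$ or at least $k-4$ neighbours in $C$. If $S$ is the set of vertices of the second kind, then $q+\sigma^2\ge0$, and $G$ is of type I.*

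*Proof.* Put $\tau=\sum_{v\in C}v$, so $q(\tau)=-k(k-2)$. Let $w\notin C$ have $d$ neighbours and $d'=k-d$ non-neighbours in $C$, with sums $\alpha$ and $\alpha'$. The vector $a=w+(d'\alpha-d\alpha')/(2k)$ has $q(a)=1-dd'/(2k)$ and $\langle a,\tau\rangle=-d$. Lemma 4(1) rearranges to $(d-2)(d'-4)\le4$. Hence $d\le2$ or $d'\le4$.

Thus $-\langle\cdot,\tau\rangle=(k-2)\sigma+\varphi$ with $|\varphi|\le2$ on $V$. Lemma 4(1) and the Cauchy–Schwarz inequality give
$$0\le q+\frac{((k-2)\sigma+\varphi)^2}{k(k-2)}\le q+\sigma^2+\frac{\varphi^2}{2(k-2)}.$$
By Lemma 5(3) with $\Gamma=V$, we get $q+\sigma^2\ge0$. This form agrees with $q$ on $Z$, so Lemmas 5(1) and 6 apply. ∎

**Lemma 10.** *A connected graph with $\lambda_2\le1$, clique number $\omega$ and no induced $K_{1,k}$ has at most $30\omega^2k$ vertices.*

*Proof.* Assume $|V|\ge3$. By (1) and Lemma 4(2) with $f=u+v$, the common non-neighbours of an edge $uv$ induce a graph of maximum degree at most $1$.

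We colour as Wagon does in [16]. Fix a maximum clique $C$. For each $u\in C$, the vertex $u$ and the vertices whose only non-neighbour in $C$ is $u$ form an independent set. Every other vertex is a common non-neighbour of an edge of $C$. So $\omega+2\binom\omega2=\omega^2$ colours suffice, and the maximum degree satisfies $\Delta\le\omega^2k$.

Take a path $u,v,u'$ and put $\tau=u+2v+u'$. Let $U$ be the set of vertices with no neighbour on this path. Then $|V\setminus U|\le3\Delta$ and $U\perp\tau$. By Lemma 4(2), $U$ is independent.

If $w\notin U$ has $d$ neighbours in $U$, apply Lemma 4(1) to the sum of $w$ and these neighbours. This gives $1-d+16/2\ge0$, so $d\le9$. By connectedness, $|V|\le10\cdot3\Delta$. ∎

We have $30\omega_0^2k_0<10^{17}$. So Theorem 1 follows once we treat graphs containing an induced $K_{1,k_0}$.

By [3] and Lemmas 5(1) and 6, clique number at least $90$ already forces type I. Since $30\cdot89^2k_0<10^{12}$, this gives the smaller bound mentioned in the introduction.

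## 5. Large induced stars

Let $G$ be connected with $\lambda_2(G)\le1$. Fix an induced star with centre $c$ and leaf set $L$, where $k=|L|\ge k_0$. The leaves are orthonormal.

### Step 1. The set $S$

Let $v\ne c$ have $d\ge2$ neighbours in $L$. The projections of $v$ and $c$ onto $L^\perp$ have $q$-values $1-d$ and $1-k$, and their product is $-d$ or $-d-1$. Lemma 4(1) gives
$$k-1\le\frac{(d+1)^2}{d-1}=d+3+\frac4{d-1}.$$
This first gives $d\ge k-8$, and then $d\ge k-4$. So every vertex has at most $1$ or at least $k-4$ neighbours in $L$. Let $S$ be the set of vertices of the second kind. Then $c\in S$ and $L\subseteq W$.

Put $M=k_0-105$. If $z\in S$ and $a$ is orthogonal to all but at most $100$ leaves, then
$$q(a)+\langle a,z\rangle^2/M\ge0.\tag{4}$$
To see this, apply Lemma 4(1) with $\tau$ the sum of $z$ and the leaves that are adjacent to $z$ and orthogonal to $a$. In particular:

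$(*)$ If such an $a$ is integral and $|\langle a,z\rangle|\le100$, then $q(a)\ge0$.

Each vertex $v$ satisfies $\langle v,i\rangle=-\sigma(v)$ for all but at most four leaves $i$. So $(*)$ shows that the hypothesis of Lemma 7 holds. This step has not used connectedness.

### Step 2. Coordinates

Let $F_0\supseteq L$ consist of one vertex from each component of $G[W]$. It is an orthonormal subset of $Z$. We extend it to an orthonormal set $F\subset Z$.

The components of the complement of $G[S]$ are called *co-components*. If there is only one, put $F=F_0$. Otherwise start with $F=F_0$ and repeat the following operation as long as possible.

> Find nonadjacent $x,x'\in S$ with $\sum_{e\in F}\langle e,x-x'\rangle^2=1$. Order them so that $\langle e,x-x'\rangle=-1$ for some $e\in F$. Add $e'=e+x-x'$ to $F$.

The vector $e'$ has $q(e')=1$ and is orthogonal to all earlier members of $F$. So the process terminates.

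For $x\in S$ define
$$h_e(x)=-\langle e,x\rangle,\qquad h(x)=(h_e(x))_{e\in F},\qquad n(x)=|h(x)|^2,\qquad \hat x=x+\sum_{e\in F}h_e(x)e.$$
Thus $\hat x$ is the projection of $x$ onto $F^\perp$. For $e\in F_0$, the function $h_e$ takes values in $\{0,1\}$.

**Claim 1.** *For each $e\in F\setminus F_0$ there is a co-component outside which $h_e$ takes values in $\{0,1\}$. Moreover, $|h_e|\le3$ on $S$.*

*Proof.* Trace $e$ back through distinct members $e_0,e_1,\dots,e_p=e$ of $F$, where $e_0\in F_0$ and each $r_j=e_j-e_{j-1}$ is a difference of nonadjacent vertices. Then $\langle r_j,r_{j+1}\rangle=-1$.

Differences taken in different co-components are orthogonal, so all the $r_j$ come from one co-component. Any $z\in S$ outside it is orthogonal to every $r_j$. Hence $h_e(z)=h_{e_0}(z)\in\{0,1\}$.

Fix such a $z$. If $|\langle e,x-z\rangle|\ge3$ for some $x\in S$, then one of the vectors $a=x-z\pm e$ has $q(a)\le4-6+1<0$. It is orthogonal to all but at most eight leaves, and $|\langle a,z\rangle|\le3$. This contradicts $(*)$. ∎

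### Step 3. Close pairs

For $x,z\in S$ put
$$d(x,z)=q(\hat x-\hat z)=q(x-z)-|h(x)-h(z)|^2.$$
Then
$$\langle\hat x,z\rangle=\langle\hat x,\hat z\rangle=\langle x,z\rangle-h(x)\cdot h(z)=1-\frac{n(x)+n(z)+d(x,z)}2.\tag{5}$$

We claim that $d\ge0$. Write $\delta_e=\langle e,x-z\rangle$, so $|\delta_e|\le6$. If $d(x,z)<0$, there is $F'\subseteq F$ with $|F'|\le5$ and $\sum_{F'}\delta_e^2>q(x-z)$. The vector $a=x-z-\sum_{F'}\delta_ee$ then has $q(a)<0$. It is orthogonal to all but at most $13$ leaves, and $|\langle a,z\rangle|\le2+5\cdot6\cdot3=92$. This contradicts $(*)$.

It follows that $\sum_{e\in F}|\delta_e|\le4$, and so $|\langle\hat x-\hat z,c\rangle|\le2+4\cdot3=14$.

Call $x,z$ *close* if $d(x,z)\le2$. Nonadjacent vertices of $S$ are close. Call the connected components of the closeness relation *classes*. Each co-component lies in one class.

Let $\Gamma=\{\hat x-\hat z: x,z\text{ close}\}$. Its span is orthogonal to $L$, and $M>14000\cdot14^2$. By (4) with $z=c$ and Lemma 5(3),
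$$q\ge0\quad\text{on the span of }\Gamma.\tag{6}$$

Suppose there is only one class. Then $Z$ is generated by $F$, by $\Gamma$, and by the vectors $w+w'$ for the edges of $G[W]$. The last vectors are orthogonal to $Z$, and $F\perp\Gamma$. So $q\ge0$ on $\ker\sigma$, and $G$ is of type I by Lemmas 5(1) and 6.

From now on assume that there are at least two classes. We show that $G$ is of type II.

### Step 4. The cells

If $x,z$ lie in different classes, then $d(x,z)\ge3$. So they are adjacent and $|h(x)-h(z)|^2\le1$. For all $x,z\in S$ we have $|h(x)-h(z)|^2\equiv n(x)-n(z)\pmod2$.

**Claim 2.** *The parity of $n$ is constant on each class.*

*Proof.* Suppose $x,x'$ are close and of opposite parity, and take $z$ in another class. One of $x,x'$ has the parity of $z$, hence the same value of $h$. So $|h(x)-h(x')|^2=1$. Since $x,x'$ are close, they must be nonadjacent. Then the process of Step 2 could have continued, a contradiction. ∎

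Consequently, $d$ is constant between any two classes. It equals $4$ if their parities agree and $3$ otherwise.

By (6) and Lemma 5(1), each class has a map $y$ to a standard lattice with $|y(x)-y(z)|^2=d(x,z)$. The points $(h(x),y(x))$ of a class form a $\{2,4\}$-set with the correct adjacencies.

Represent $w\in F_0$ by the wall $h_w$. Each $w'\in W\setminus F_0$ has a neighbour $w\in F_0$, and $w+w'\perp Z$. So $w'$ is represented by a wall of the form $\text{constant}-h_w$.

We now choose the cells, the levels and $\kappa$.

**Case A: $q\ge0$ on $\ker\sigma$.** Take the classes as cells, the parities as levels, and $\kappa=\infty$. Then (b) holds and (c) is vacuous. In this case $d$ is a squared Euclidean distance on all of $S$, and each class is equidistant from any point of another class. So (a) holds.

**Case B: $q$ takes a negative value on $\ker\sigma$.** By Lemma 4(2):

$(**)$ There is no $f$ with $q(f)=0$ for which $\langle f,\cdot\rangle$ is a nonzero multiple of $\sigma$.

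Since $G$ is connected, an edge $ww'$ of $G[W]$ would give such a vector $f=w+w'$. So $W=F_0$, and all walls are coordinates of $h$. We need three further facts.

*(B1) If $d(x,x')=0$, then $n(x)=n(x')$.*

We have $d(x,z)=d(x',z)$ for every $z\in S$. This follows from $y(x)=y(x')$ inside their class, and from Claim 2 outside it. The null vector $f=\hat x-\hat x'$ is orthogonal to $W$, so (5) gives $\langle f,\cdot\rangle=\frac12(n(x')-n(x))\sigma$. Now use $(**)$.

*(B2) $h_e\le1$ on $S$ for all $e\in F$.*

Use induction along Step 2. If $e'=e+x-x'$, then $h_{e'}(x)=h_e(x)-1\le0$. Suppose $h_{e'}(z)\ge2$. Since $d(x,z)\ge0$, the vectors $h(x)$ and $h(z)$ differ only at $e'$, where their entries are $0$ and $2$. Then $d(x,z)=0$ and $n(z)=n(x)+4$, contrary to (B1).

*(B3) Any two values of $n$ differ by at most $2$.*

Let $x,z$ lie in different classes, with $h(x)\ne h(z)$. These vectors differ by $1$ in a single coordinate. One of the two entries lies in $\{0,1\}$ by Claim 1, and both are at most $1$ by (B2). So $|n(x)-n(z)|=1$. Two vertices of the same class can both be compared with a vertex of another class, which proves (B3).

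Put $\kappa=1+\min_S n$, and give $x$ the level $n(x)-\kappa+1\in\{0,1,2\}$. Let the cells be the connected components of the relation "close and of the same level". Each cell lies in a class, and (c) holds.

Let $x,z$ lie in different cells.

- If they are not close, they are adjacent and $|h(x)-h(z)|^2\le1$. By parity and (B3), this number equals $|n(x)-n(z)|$.
- If they are close, their levels differ, so $|n(x)-n(z)|=2$ by Claim 2. Then $d(x,z)$ is even, and it is nonzero by (B1), so $d(x,z)=2$. Since $h(x)\ne h(z)$, the vertices are adjacent and $|h(x)-h(z)|^2=2$.

Thus all edges between different cells are present, and (b) holds.

Suppose (a) fails for a cell $X_i$. Then $|y|^2$ does not agree with an affine function on $y(X_i)$. So there are reals $\beta_x$, for $x\in X_i$, with
$$\sum\beta_x=0,\qquad\sum\beta_xy(x)=0,\qquad\gamma:=\sum\beta_x|y(x)|^2\ne0.$$
Put $f=\sum\beta_x\hat x$. As $n$ is constant on $X_i$, (5) gives $\langle f,\hat z\rangle=-\frac12\sum_x\beta_xd(x,z)$. This equals $-\gamma/2$ for $z\in X_i$. It equals $0$ for $z\in S\setminus X_i$, since $d$ is constant between two cells.

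Hence $q(f)=0$ and $\langle f,\cdot\rangle\not\equiv0$. But for $z\in S\setminus X_i$ we have $\hat z\perp f$ and $q(\hat z)=1-n(z)<0$. This contradicts Lemma 4(2), so (a) holds.

### Step 5. The inequality

In either case write $o_i=\sum_{x\in X_i}\beta_xy(x)$ with $\sum_{x\in X_i}\beta_x=1$, and put $c_i=\sum_{x\in X_i}\beta_x\hat x$. By (2) and (5),
$$q\Big(\sum_it_ic_i\Big)=\begin{cases}T(t)&\text{in Case A, if }s(t)=0,\\T_\kappa(t)&\text{in Case B, for all }t.\end{cases}$$
Also $\sigma(\sum t_ic_i)=s(t)$. So $T\ge0$ on $\ker s$ in Case A, and $n_-(T_\kappa)\le n_-(q)\le1$ in Case B. Lemma 8 gives (d). This completes the proof of Theorem 1. ∎

## 6. Theorems 2 and 3 for $\lambda=1$

We use Higman's lemma [11]: the finite sequences over a well-quasi-ordered set are well-quasi-ordered by termwise domination by a subsequence.

**Proposition 11.** *There is $k_1\ge k_0$ with the following property. If $\lambda_2(G)\le1$, $G$ has an induced star with $k\ge k_1$ leaves, and $S$ is defined as in Step 1, then $q\ge0$ on $\ker\sigma$.*

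*Proof.* Components not containing the star lie in $W$, and $q$ is positive semidefinite on them. So assume $G$ is connected. We must exclude Case B for large $k$.

In Case B the differences of the points of $y(X_i)$ generate a root lattice $R$, possibly zero. Indeed, this lattice is generated by the differences $g=y(x)-y(z)$ of norm $2$. For such $g$ we have $(y(x)-o_i)\cdot g=1$. Hence, for any $x_0\in X_i$, the vector $y(x_0)-o_i$ lies in the dual lattice $R^*$. Its norm is $\rho_i$.

Norms in the duals of $D_n,E_6,E_7,E_8$ are multiples of $1/12$. Each norm in $A_n^*$ is a nonnegative integer plus $ab/(a+b)$, where $a,b\ge0$ are integers with $a+b=n+1$ [6, Ch. 4]. So $\rho_i$ lies in the set $\Omega$ of finite sums of the numbers $1/12$ and $ab/(a+b)$, $a,b\ge1$.

These generators form a well-ordered set, because $ab/(a+b)$ is increasing in both variables. By Higman's lemma, $\Omega$ is well-ordered. By the same lemma, the finite lists of pairs $(\rho_i,\ell_i)\in\Omega\times\{0,1,2\}$ are well-quasi-ordered, with levels compared by equality.

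Let $\mathcal B_\kappa$ be the set of lists with $n_-(T_\kappa)\ge2$. It is upward closed, since adding entries or increasing the $\rho_i$ cannot decrease $n_-(T_\kappa)$. Also $\mathcal B_1\subseteq\mathcal B_2\subseteq\cdots$. An increasing chain of upward closed sets in a well-quasi-order stabilizes, say at $\kappa_0$.

In Case B we have $\kappa\ge k-3$, and the list of $G$ is not in $\mathcal B_\kappa$. If $k\ge\kappa_0+3$, it therefore lies in no $\mathcal B_{\kappa'}$. By Lemma 8 and (3), $q\ge0$ on $\ker\sigma$. This contradicts Case B. ∎

The "if" direction of Theorem 3 is the Courant–Fischer theorem, for every $\lambda$. For $\lambda=1$, the "only if" direction follows from Lemma 10 and Propositions 9 and 11.

**Proof of Theorem 2 for $\lambda=1$.** Let $G$ be a minimal graph with $n_-(q)\ge2$, and suppose that it is sufficiently large. The form $q$ is nondegenerate, since deleting a vertex in the support of a radical vector would not change $n_-(q)$.

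By (1) and minimality, $G$ does not contain two disjoint three-vertex paths with no edge between them. So $G$ is connected and has no induced $P_7$. Hence its maximum degree is large.

Suppose $G$ contains a clique of size $\omega_0$, and define $S$ as in Proposition 9. This clique together with any ten vertices induces a proper subgraph, on which $q+\sigma^2\ge0$. Lemma 5(2) then gives $q+\sigma^2\ge0$ on $\mathbb R^V$, contradicting $n_-(q)\ge2$.

So there is no such clique. By Ramsey's theorem, $G$ has an induced star whose leaf set $L$ has size $k=k_1+1$. Apply Step 1 and Proposition 11 to the proper induced subgraphs containing this star. We find that every vertex has at most $1$ or at least $k-4$ neighbours in $L$, and that the resulting set $S$ satisfies the hypothesis of Lemma 7.

We claim that some leaf is adjacent to all of $S$. Otherwise the sets $L_x=L\setminus N(x)$, for $x\in S$, cover $L$. They have size at most $4$, so at least $k/16\ge\omega_0$ distinct ones have the same size. Hence there are nonadjacent $x,z\in S$ with $L_x\ne L_z$ and $|L_x|=|L_z|$.

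The projection $f$ of $x-z$ onto $L^\perp$ lies in $Z$ and has $\|f\|_1\le10$. So $0\le q(f)=2-|L_x\triangle L_z|$. Thus $q(f)=0$ and $f=x-z-i+j$, where $i\in L_x\setminus L_z$ and $j\in L_z\setminus L_x$. By Lemma 7, $f\perp Z$. Also $\langle f,x\rangle=1-1=0$. So $f$ lies in the radical, a contradiction. This proves the claim.

Let $u$ be such a leaf, and let $U$ be its component in $G[W]$. By Lemma 7, $U$ is a vertex or an edge, and $\mathbb R^U$ is orthogonal to
$$Y=\{a\in\ker\sigma: a\text{ vanishes on }U\}.$$
Clearly $q\ge0$ on $\mathbb R^U$. Proposition 11, applied to $G-u$ with leaves $L\setminus\{u\}$, gives the same set $S$ and shows that $q\ge0$ on $Y$. Hence $q\ge0$ on the hyperplane $\ker\sigma=\mathbb R^U\oplus Y$. This contradicts $n_-(q)\ge2$. ∎

## 7. Theorems 2 and 3 for $\lambda<1$

We use two results on shrub-depth; its definition is not needed.

A *flip* of a graph with respect to a vertex partition complements the edges between some pairs of parts and inside some parts. The half-graph $H_t$ has parts $\{a_1,\dots,a_t\}$ and $\{b_1,\dots,b_t\}$, with $a_i\sim b_j$ if and only if $i\le j$. The disjoint union $tP_t$ of $t$ paths is partitioned into $t$ layers, the $j$th containing the $j$th vertex of each path.

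- A class has bounded shrub-depth if, for some $t$, it excludes all flips of $H_t$ and of $tP_t$ as induced subgraphs (Mählmann [13]).
- The graphs of a class of bounded shrub-depth, with vertices coloured from a finite set, are well-quasi-ordered by the colour-preserving induced subgraph relation (Ganian et al. [9, Corollary 3.9]).

**Lemma 12.** *For $\lambda<1$, the pairs $(G,S)$ with $\lambda_2(G)\le\lambda$ and $S\subseteq V(G)$ are well-quasi-ordered by the induced subgraph relation preserving membership in $S$.*

*Proof.* It suffices to show that all the above flips have $\lambda_2>\lambda$ for large $t$.

Consider a flip of $tP_t$. On the vectors summing to zero in each layer, its adjacency matrix acts as $t-1$ copies of $P'-D$. Here $P'$ is a signed adjacency matrix of $P_t$, and $D$ is diagonal with entries $0$ or $1$. For $t\ge3$ this gives $\lambda_2\ge2\cos\frac\pi{t+1}-1$, which tends to $1$.

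A flip of $H_t$ has adjacency matrix $\pm A(H_t)+R-D$, with $\operatorname{rank}R\le2$ and $D$ as before. So its second eigenvalue is at least $\lambda_4(H_t)-1$. The graph $H_4$ is bipartite and nonsingular, so $\lambda_4(H_4)>0$. The $p$-fold blow-up of $H_4$ is an induced subgraph of $H_{8p}$. Hence $\lambda_4(H_{8p})\ge p\lambda_4(H_4)\to\infty$. ∎

**Proof of Theorem 2.** We use a standard argument, going back to Pouzet. For each minimal forbidden graph $G$ choose a vertex $v$. The pairs $(G-v,N(v))$ form an antichain, which is finite by Lemma 12.

For any $\lambda\in(0,1]$, the gap follows by interlacing: take $\lambda+\varepsilon$ to be the least $\lambda_2$ of a minimal forbidden graph. ∎

**Proof of Theorem 3.** Let $q_\lambda$ be the form of $\lambda I-A$. Call a pair $(G,S)$ with $\lambda_2(G)\le\lambda$ *bad* if some vector $a$ has $\sigma(a)=0$ and $q_\lambda(a)<0$. By Lemma 12 there are finitely many minimal bad pairs. Fix such a vector for each.

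Let $G$ be a sufficiently large connected graph with $\lambda_2(G)\le\lambda$. By Lemma 10 it has a set $L$, as large as we wish, which is either a clique or the leaf set of an induced star with centre $c$. Define $S$ as in Proposition 9 or Step 1, respectively.

Suppose $(G,S)$ is bad. It then contains a minimal bad pair, with vertex set $U$ and chosen vector $a$. Let $J$ be the set of vertices of $L\setminus U$ whose neighbourhood in $U$ is exactly $S\cap U$. Then $|J|\ge|L|-5|U|$, and every vertex of $J$ is $q_\lambda$-orthogonal to $a$.

- In the clique case, $\tau=\sum_{j\in J}j$ has $q_\lambda(\tau)<0$ and is $q_\lambda$-orthogonal to $a$.
- In the star case, $\tau=c+\lambda^{-1}\sum_{j\in J}j$ has $q_\lambda(\tau)=\lambda-|J|/\lambda$. Its $q_\lambda$-product with $a$ is at most $\|a\|_1$ in absolute value.

For large $|L|$, the form $q_\lambda$ is negative definite on the plane spanned by $a$ and $\tau$ in both cases. This contradicts $\lambda_2(G)\le\lambda$. So the indicator vector of $S$ is the required $\mathbf b$. ∎
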